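# Character values on disconnected linear and unitary groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $q$ be any prime power and let $G_n$ be $GL_n(q)$ or $U_n(q)$. Let $\sigma$ be the automorphism $x\mapsto{}^tx^{-1}$, and let $D_n=G_n\sigma$ be the non-trivial coset in $G_n\rtimes\langle\sigma\rangle$. A $\sigma$-stable irreducible character $\chi$ of $G_n$ extends to this group. The restriction $\tilde\chi$ of an extension to $D_n$ is unique up to sign. For $g\in D_n$, let $m(g)$ be the largest dimension of an eigenspace of the matrix $g^2$ over $\bar{\mathbf F}_q$.

The theory of character sheaves on disconnected groups aims at computing functions such as $\tilde\chi$. Lusztig [L, 16.14] reduces the characteristic functions of induced complexes to generalized Green functions. Waldspurger [W] and Shu [Sh] have used that theory to find $\tilde\chi$ for $GL_n(q)$, under restrictions on $q$. Many applications require instead the size of $\tilde\chi(g)$, uniformly in $n$ and $q$. Our main results, Theorems 3.6 and 2.4, give the following estimates, where $c$ is an absolute constant.

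(a) *For all $\chi$ and $g$ we have $|\tilde\chi(g)|\le\chi(1)^{1/2+\delta_n}$. Here $\delta_n=36/n$ for $GL_n(q)$, and $\delta_n=c\,n^{-1/4}(\log n)^{1/2}$ for $U_n(q)$.*

(b) *If $\chi$ is unipotent, then $|\tilde\chi(g)|\le\chi(1)^{m(g)/2n+c\,n^{-1/2}\log n}$.*

The exponents $1/2$ and $m(g)/2n$ are best possible, and so is the order of magnitude of $36/n$ (see 2.5, 3.8). Characteristic $2$, where $\sigma$ is unipotent, is included. We do not prove (b) for non-unipotent characters, and we do not claim that the other error terms are optimal.

As an application we show that, for large $n$, every invertible matrix over $\mathbf F_q$ with suitable determinant is a product of five matrices congruent to any five prescribed invertible matrices. Four factors are not enough (see 4.3, 4.4).

Character bounds on the identity component were proved in [Gl], [BLST], [GLT] and [LT]. We borrow two ideas from this literature. Removing the first row of a partition by Howe duality comes from Guralnick, Larsen and Tiep [GLT] and from Gurevich and Howe [GH]. Estimating a character through products of random conjugates comes from Larsen and Tiep [LT].

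Here Howe duality is twisted by $\sigma$ and iterated outside the stable range. The resulting sums are controlled by one quadratic inequality, Lemma 2.3. This gives (b), and a positivity argument deduces (a) for $U_n(q)$. For $GL_n(q)$, the better error term comes from a count of pairs of bilinear forms, Lemma 3.2. No comparison between characters and character sheaves is needed.

## Contents

1. Preliminaries.
2. Unipotent characters.
3. Arbitrary characters.
4. Products of conjugacy classes.

## 1. Preliminaries

**1.1.** Let $\mathbf k=\bar{\mathbf F}_q$. Let $F_1$ be the standard Frobenius map of $GL_n(\mathbf k)\rtimes\langle\sigma\rangle$, with $F_1(\sigma)=\sigma$, and let $F_{-1}=\mathrm{Ad}(\sigma)F_1$. We fix $\epsilon=\pm1$ and put $G_n=GL_n(\mathbf k)^{F_\epsilon}$. The group $G_0$ is trivial.

The functions $\tilde\chi$ are orthonormal for the uniform probability measure on $D_n$. Conjugacy always means $G_n$-conjugacy unless we say otherwise. The letter $c$ denotes absolute constants, not always the same.

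**1.2.** For $h\in GL_n(\mathbf k)$, $z\in\mathbf k^*$ and $i\ge1$, let $x(h)_{z,i}$ be the number of Jordan blocks of $h$ with eigenvalue $z$ and size $\ge i$. We regard $x(h)$ as a vector in the space of finitely supported real functions of $(z,i)$, with its usual scalar product. The sum of its coordinates is $n$. Its largest coordinate is the largest dimension of an eigenspace of $h$. We use the following standard facts.

(a) *The space of matrices $X$ with $hX=Xh'$ has dimension $\langle x(h),x(h')\rangle$.*

(b) *If the invariant factors of $h$ have degrees $d_1\ge d_2\ge\dots$, then $\sum_t t\,d_t=(\|x(h)\|^2+n)/2$.*

(c) *The centralizer of $h$ in $GL_n(q)$, for $h\in GL_n(q)$, has order at least $2^{-n}q^{\|x(h)\|^2}$. The group $GL_n(q)$ has at most $q^n$ conjugacy classes.*

For (c) see [M, II.1.6] and [FG].

If $g=b\sigma$, then $g^2=b\,{}^tb^{-1}$ is similar to its inverse. Hence $x(g^{-2})=x(g^2)$.

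**Lemma 1.3.** *Let $p_j(x)$ be the proportion of $\gamma\in D_j$ such that $x(\gamma^2)=x$. Then $p_j(x)\ne0$ for at most $q^j$ vectors $x$, and*
$$p_j(x)\le q^{2j-\|x\|^2/2}.$$

Assume first that $\epsilon=1$. Let $h\in GL_j(q)$ be in rational canonical form, with cyclic blocks $h_1,h_2,\dots$ of sizes $d_1\ge d_2\ge\dots$. The equation $(b\sigma)^2=h$ reads $b=h\,{}^tb$, and it implies $h\,b\,{}^th=b$.

Thus $b$ is determined by its blocks $b_{st}$ with $s\le t$. Each $b_{st}$ intertwines the cyclic matrices ${}^th_t^{-1}$ and $h_s$, so it lies in a space of dimension at most $d_t$. By 1.2(b), there are at most $q^{(\|x(h)\|^2+j)/2}$ solutions. Both assertions now follow from 1.2(c).

We show that $p_j$ does not depend on $\epsilon$ (compare [GV]). Let $\mathcal C$ be a $GL_j(\mathbf k)$-class in $GL_j(\mathbf k)\sigma$. It is stable under conjugation by its own elements, hence under $\mathrm{Ad}(\sigma)$. So it is $F_1$-stable if and only if it is $F_{-1}$-stable.

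Assume that it is, and choose $\gamma\in\mathcal C^{F_1}$, with centralizer $Z$ in $GL_j(\mathbf k)$. By Lang's theorem, $F'=\mathrm{Ad}(\gamma)F_1$ is $GL_j(\mathbf k)$-conjugate to $F_{-1}$. Both $F'$ and $F_1$ fix $\gamma$, and they agree on $Z$. For $F=F_1$ or $F'$ we have
$$|\mathcal C^F|/|GL_j(\mathbf k)^F|=\sum_a|Z^{\mathrm{Ad}(a)F}|^{-1},$$
where $a$ runs over the $F$-conjugacy classes of $Z$. The right side is the same in the two cases. The lemma follows.

**1.4.** We recall the irreducible characters of $G_n$; see [M, Ch. IV], [LS], [TV]. Consider the orbits $o$ of $z\mapsto z^{\epsilon q}$ on $\mathbf k^*$. The irreducible characters $\chi_\lambda$ are indexed by the partition-valued functions $o\mapsto\lambda(o)$ such that $\sum_o|o|\,|\lambda(o)|=n$.

The unipotent characters are those for which $\lambda$ is supported at the orbit $1$. They are $\sigma$-stable, and we then identify $\lambda$ with $\lambda(1)$. The unit character is $\chi_{(n)}$. Tensoring with linear characters permutes transitively the orbits of size $1$.

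Let $R$ denote Lusztig induction from $G_{n-k}\times G_k$ to $G_n$. Pieri's rule gives
$$R(1\otimes\chi_\nu)=\sum_\lambda\pm\chi_\lambda,\tag{a}$$
where $\lambda$ is obtained from $\nu$ by adding a horizontal strip of size $n-k$ to $\nu(1)$.

For $\chi=\chi_\lambda$, let $\Lambda_1\ge\Lambda_2\ge\dots$ be the partition of $n$ formed by the parts of all the $\lambda(o)$, each repeated $|o|$ times. We set
$$j(\chi)=n-\Lambda_1,\qquad A(\chi)=\Big(n^2-\sum_i\Lambda_i^2\Big)/2.$$
The hook formula can be written as
$$\chi(1)=q^{A(\chi)}\prod_{i=1}^n\big(1-(\epsilon q)^{-i}\big)\prod_{o,l}\big(1-(\epsilon q)^{-|o|l}\big)^{-1},\tag{b}$$
where $l$ runs over the hook lengths of $\lambda(o)$. If $j(\chi)=0$, then $\chi$ is linear.

**Lemma 1.5.** *Let $j=j(\chi)\ge1$. Then $\chi(1)\ge q^{A(\chi)-6j}$. If $n\ge24$, then $\chi(1)\ge q^{jn/4}$.*

The first product in 1.4(b) exceeds $1/4$. Each factor of the second is at least $(1+2^{-l})^{-1}\ge2/3$.

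If $j\ge n/2$, the second product has at most $2j$ factors. If $j<n/2$, the row $\Lambda_1$ belongs to an orbit of size $1$. Its hook lengths are distinct, so together they contribute more than $2/5$, and at most $j$ factors remain. In both cases
$$\chi(1)\ge q^{A(\chi)}(4/9)^j/10\ge q^{A(\chi)-6j}.$$
Since $\sum\Lambda_i^2\le n\Lambda_1$, we have $A(\chi)\ge jn/2$. This gives the second assertion.

**1.6.** Let $\omega_{n,j}$ be the Weil representation of $G_n\times G_j$. For $\epsilon=1$ it is the permutation representation on $\mathbf F_q^n\otimes\mathbf F_q^j$. For $\epsilon=-1$ it is constructed for every $q$ in [Ge]; see 1.7. Its character is
$$\omega_{n,j}(a,b)=\epsilon^{nj}(\epsilon q)^{\dim\ker(a\otimes b-1)}.$$
We need the formula
$$\epsilon^{nj}\omega_{n,j}=\sum_{k\le\min(n,j)}\epsilon^k\sum_{\psi\in\mathrm{Irr}\,G_k}R(1\otimes\psi)\otimes R(1\otimes\psi),\tag{a}$$
which goes back to [Sr] and [AMR]. We explain why it holds for all $q$.

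On characteristic functions of classes, $R$ is given by products over $o$ of Hall polynomials evaluated at $(\epsilon q)^{|o|}$. The number $\epsilon^k|Z_{G_k}(y)|$ is obtained by the same substitution from the polynomials which count automorphisms of modules. For $\epsilon=-1$ these statements are Ennola duality; see [K], [TV].

Evaluate the right side of (a) at $(a,b)$, using column orthogonality in $G_k$. For $\epsilon=1$, the result counts the maps intertwining $b^{-1}$ with $a$, according to the isomorphism type of the image. So (a) holds in this case. The count factors over the orbits $o$, and each factor is a polynomial identity in $q^{|o|}$. Substituting $(-q)^{|o|}$ proves (a) for $\epsilon=-1$.

Let $\bar\lambda$ be obtained from $\lambda$ by deleting the first row of $\lambda(1)$. If $\chi_\lambda$ occurs in 1.4(a), then $\bar\lambda(1)\subset\nu(1)$. Hence (a) implies the following.

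(b) *If $\chi_\lambda$ occurs in $\omega_{n,j}|_{G_n}$, then $\lambda(1)_1\ge n-j$. If $\lambda(1)_1=n-j$, then $\chi_\lambda\otimes\chi_{\bar\lambda}$ occurs in $\omega_{n,j}$ with multiplicity $1$.*

(c) *Let $\chi_\mu$ be unipotent. If $\chi_\kappa\otimes\chi_\mu$ occurs in $\omega_{n,j}$, then $\chi_\kappa$ is unipotent. Its multiplicity is at most the number of partitions $\nu$ with $\bar\kappa\subset\nu\subset\mu$.*

**Lemma 1.7.** *There is a function $K$ on $D_n\times D_j$ with the following properties.*

(a) *We have $K=\sum c_{\chi,\psi}\,\tilde\chi\otimes\tilde\psi$, summed over $\sigma$-stable irreducible $\chi,\psi$. The number $|c_{\chi,\psi}|$ is at most the multiplicity of $\chi\otimes\psi$ in $\omega_{n,j}$, with equality if that multiplicity is $1$.*

(b) *We have $|K(g,\gamma)|\le q^{\langle x(g^2),\,x(-\gamma^2)\rangle/2}$.*

We construct a unitary operator $\Phi$ such that $\Phi\,\omega(a,b)\,\Phi^{-1}=\omega(\sigma a,\sigma b)$.

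For $\epsilon=1$, let $\Phi$ be the Fourier transform on $\mathbf F_q^{nj}$, and put $W=\mathbf F_q^{nj}\oplus\mathbf F_q^{nj}$. The products of a translation and a multiplication by an additive character form a basis of $\mathrm{End}(\omega)$ indexed by $W$. Conjugation by $\omega(a,b)\Phi$ permutes the corresponding lines. With a suitable sign convention it acts by
$$(X,Y)\mapsto(MY,-\sigma(M)X),\qquad M=a\otimes b.$$

For $\epsilon=-1$, let $W=\mathbf F_{q^2}^{nj}$ with its standard hermitian form. Consider the group
$$H=\{(w,z)\in W\times\mathbf F_{q^2};\ z+\bar z=(w,w)\},$$
with product $(w,z)(w',z')=(w+w',z+z'+(w,w'))$. By [Ge], the irreducible representation of $H$ with a given non-trivial central character extends to $H\rtimes U(W)$. This extension defines $\omega$, and $H$ provides a basis of $\mathrm{End}(\omega)$ indexed by $W$.

Choose $u\in\mathbf F_{q^2}$ with $u\bar u=-1$. The automorphism $(w,z)\mapsto(u\bar w,-\bar z)$ of $H$ fixes the centre, so it is induced by a unitary operator $\Phi$. By Schur's lemma, $\Phi\,\omega(a,b)\,\Phi^{-1}$ is a multiple of $\omega(\sigma a,\sigma b)$. These operators have the same non-zero trace, so they are equal. Conjugation by $\omega(a,b)\Phi$ permutes the lines indexed by $W$ through the semilinear map $w\mapsto uM\bar w$, whose square is $-M\sigma(M)$.

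In both cases we put $K(a\sigma,b\sigma)=\mathrm{tr}(\omega(a,b)\Phi)$. The operator $\Phi$ permutes the isotypic components of $\omega$. On a stable component it is the tensor product of the operators giving $\sigma$ on the two irreducible representations and a unitary operator on the multiplicity space. This proves (a).

As in [H], $|K(a\sigma,b\sigma)|^2$ is the trace of conjugation by $\omega(a,b)\Phi$ on $\mathrm{End}(\omega)$. It is therefore at most the number of fixed points in $W$. In both cases this number is $q^{\dim\ker(M\sigma(M)+1)}$. Since $M\sigma(M)=(a\sigma)^2\otimes(b\sigma)^2$, (b) follows from 1.2.

## 2. Unipotent characters

**2.1.** In this section $\lambda,\mu,\kappa$ are partitions. For a function $f$ on $D_j$, define a function on $D_n$ by
$$(T_{n,j}f)(g)=|G_j|^{-1}\sum_{\gamma\in D_j}K(g,\gamma)f(\gamma^{-1}).$$
Let $\lambda$ be a partition of $n$ and let $j=|\bar\lambda|$. By 1.6(b), 1.6(c) and 1.7(a),
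$$T_{n,j}\tilde\chi_{\bar\lambda}=c_\lambda\tilde\chi_\lambda+\sum_{\bar\kappa\subsetneq\bar\lambda}c_\kappa\tilde\chi_\kappa,\qquad|c_\lambda|=1.\tag{a}$$
Moreover,
$$\sum_{|\bar\kappa|=j-t}|c_\kappa|\le(2j)^t.\tag{b}$$
Indeed, a chain $\bar\kappa\subset\nu\subset\bar\lambda$ is determined once we know, for each of the $t$ removed boxes, its row and whether it lies in $\nu$.

**Lemma 2.2.** *Let $J\ge1$ and $|\bar\lambda|=j\le J$. Then*
$$\tilde\chi_\lambda=\sum_{\mu\subset\bar\lambda}a_\mu T_{n,|\mu|}\tilde\chi_\mu,\qquad\sum_\mu|a_\mu|\le(4J)^j.$$

We argue by induction on $j$; the case $j=0$ is 2.1(a). For $j\ge1$, solve 2.1(a) for $\tilde\chi_\lambda$ and apply the induction hypothesis to each $\tilde\chi_\kappa$. By 2.1(b), the absolute values of the coefficients have sum at most
$$1+\sum_{t=1}^j(2J)^t(4J)^{j-t}=1+(4J)^j-(2J)^j\le(4J)^j.$$

**Lemma 2.3.** *Let $\lambda$ be a partition of $n$, let $r\ge1$, and put $j_s=\lambda_{s+1}+\lambda_{s+2}+\cdots$. Let $x_0,\dots,x_r$ be vectors with non-negative coordinates. Assume that the coordinates of $x_s$ have sum at most $j_s$, and that each coordinate of $x_0$ is at most $m$. Then*
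$$\|x_0\|^2-\sum_{s=1}^r\|x_{s-1}-x_s\|^2\le\frac mn\Big(n^2-\sum_{s=1}^r\lambda_s^2\Big).$$

Put $S=\sum_{s\le r}\lambda_s^2$. Put $e_s=\lambda_s-\lambda_{s+1}$ for $s<r$, and $e_r=\lambda_r$. Then $e_s\ge0$ and $\sum_{s=1}^re_sj_s=\lambda_1n-S$. Since $\langle x_s,x_0\rangle\le mj_s$, summation by parts gives
$$\sum_{s=1}^r\lambda_s\langle x_{s-1}-x_s,x_0\rangle=\lambda_1\|x_0\|^2-\sum_{s=1}^re_s\langle x_s,x_0\rangle\ge\lambda_1\|x_0\|^2-m(\lambda_1n-S).$$

Now use $\|y\|^2\ge2\langle y,y'\rangle-\|y'\|^2$ with $y=x_{s-1}-x_s$ and $y'=\lambda_sx_0/n$. The left side of the required inequality is at most
$$\|x_0\|^2\Big(1-\frac{2\lambda_1}n+\frac S{n^2}\Big)+\frac{2m}n(\lambda_1n-S).$$
The coefficient of $\|x_0\|^2$ is at least $(1-\lambda_1/n)^2\ge0$. So we may replace $\|x_0\|^2$ by its upper bound $mn$. The result is $m(n-S/n)$, as required.

**Theorem 2.4.** *Let $\chi$ be a unipotent character of $G_n$ with $j=j(\chi)\ge1$. For any $g\in D_n$ we have*
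$$|\tilde\chi(g)|\le\chi(1)^{m(g)/2n}\,(j^2q^{14})^{j^{3/2}}.\tag{a}$$
*In particular,*
$$|\tilde\chi(g)|\le\chi(1)^{m(g)/2n+c\,n^{-1/2}\log n}.\tag{b}$$

Write $\chi=\chi_\lambda$ and $m=m(g)$. Let $r=\lceil\sqrt j\,\rceil$. Applying Lemma 2.2 $r$ times with $J=j$, we express $\tilde\chi$ as a linear combination of functions
$$f=T_{n,n_1}T_{n_1,n_2}\cdots T_{n_{r-1},n_r}\tilde\chi_\mu.$$
The absolute values of the coefficients have sum at most $(4j)^{jr}$. The partition reached after $s$ steps is contained in $(\lambda_{s+1},\lambda_{s+2},\dots)$. Hence $n_s\le j_s\le j$.

The value $f(g)$ is an average over $(\gamma_1,\dots,\gamma_r)\in D_{n_1}\times\dots\times D_{n_r}$. We put $x_0=x(g^2)$ and group the terms according to the vectors $x_s=x((-1)^s\gamma_s^2)$. Let $p_s$ be the proportion of $\gamma_s$ that give $x_s$.

The function $\tilde\chi_\mu$ has norm $1$. By the Cauchy–Schwarz inequality, the integral of $|\tilde\chi_\mu|$ over a subset of measure $p_r$ is at most $p_r^{1/2}$. Using 1.7(b), we get
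$$|f(g)|\le\sum_{x_1,\dots,x_r}q^{\frac12\sum_s\langle x_{s-1},x_s\rangle}\,p_1\cdots p_{r-1}\,p_r^{1/2}.$$
By Lemma 1.3, there are at most $q^{jr}$ terms, and each is at most $q^{2jr+E}$, where
$$E=\frac12\sum_{s=1}^r\langle x_{s-1},x_s\rangle-\frac12\sum_{s=1}^{r-1}\|x_s\|^2-\frac14\|x_r\|^2
=\frac14\Big(\|x_0\|^2-\sum_{s=1}^r\|x_{s-1}-x_s\|^2\Big).$$

We have $\lambda_{r+1}\le j/r$, hence $\sum_{s>r}\lambda_s^2\le j^2/r$. Lemma 2.3 now shows that
$$E\le\frac m{2n}A(\chi)+\frac{j^2}{4r}.$$
By Lemma 1.5, $q^{mA(\chi)/2n}\le\chi(1)^{m/2n}q^{3j}$. Altogether,
$$|\tilde\chi(g)|\le\chi(1)^{m/2n}\,(4j)^{jr}\,q^{3jr+j^2/4r+3j}.$$
Since $\sqrt j\le r\le2\sqrt j$ and $q\ge2$, this proves (a).

For $n\ge24$, (b) follows from (a) and Lemma 1.5. For smaller $n$ it is trivial once $c$ is large enough.

**2.5.** We show that the exponent $m(g)/2n$ cannot be lowered. Let $\epsilon=1$, and let $m\ge2$ and $n-m\ge4$ be even. Take
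$$g=a\sigma,\qquad a=\begin{pmatrix}J&0&0\\0&0&C\\0&1&0\end{pmatrix}.$$
Here $J$ is an invertible alternating matrix of size $m$, and $C$ has size $(n-m)/2$ and irreducible characteristic polynomial. Then $g^2=\mathrm{diag}(-1,C,{}^tC^{-1})$, so $m(g)=m$.

For $j=1$, the number $K(g,\gamma)$ is $q^{-n/2}$ times the Gauss sum of a non-zero multiple of the quadratic form $v\mapsto{}^tv\,a^{-1}v$. This form is the sum of a zero form of dimension $m$ and a split non-degenerate form. Hence $K(g,\gamma)=q^{m/2}$ for every $\gamma$. By 2.1,
$$|\tilde\chi_{(n-1,1)}(g)|\ge q^{m/2}-2,\qquad\text{whereas}\qquad\chi_{(n-1,1)}(1)<q^n.$$

## 3. Arbitrary characters

**3.1.** We fix $g\in D_n$. Let $g_1,g_2$ be independent, uniformly distributed conjugates of $g$, and put $h=g_1^{-1}g_2\in G_n$. We write $\mathbf E$ for expectation.

Let $\chi\in\mathrm{Irr}\,G_n$. Then $\mathbf E\chi(h)$ is the average of $\chi(g^{-1}xg\cdot x^{-1})$ over $x\in G_n$. By Schur's orthogonality relations, it equals $|\tilde\chi(g)|^2/\chi(1)$ if $\chi$ is $\sigma$-stable, and $0$ otherwise. For any character $\Pi$ of $G_n$ we therefore have
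$$\mathbf E\,\Pi(h)=\sum_{\chi\ \sigma\text{-stable}}\langle\Pi,\chi\rangle\,|\tilde\chi(g)|^2/\chi(1).\tag{a}$$
All terms are non-negative. Hence:

(b) *If a $\sigma$-stable $\chi$ occurs in $\Pi$, then $|\tilde\chi(g)|^2\le\chi(1)\,\mathbf E|\Pi(h)|$.*

We shall find, for each $\chi$, a character $\Pi$ containing it for which $\mathbf E|\Pi(h)|$ is small.

**Lemma 3.2.** *Let $\epsilon=1$ and $\gamma\in GL_k(q)$. The expected number of $n\times k$ matrices $X$ over $\mathbf F_q$ of rank $k$ with $hX=X\gamma$ is at most $16\,q^{(\|x(\gamma)\|^2+k)/2}$.*

We may assume that $k\le n$. The distribution of $h$ is invariant under conjugation, and there are at most $q^{nk}$ matrices $X$. So it suffices to bound the probability that $hX=X\gamma$ when $X$ is formed by the first $k$ standard vectors.

We may also assume that $\gamma$ is in rational canonical form, with the blocks in *increasing* order of size. Let $I\subset[1,k]$ be the set of last indices of blocks. Then $\gamma e_t=e_{t+1}$ for $t\notin I$, and $\gamma e_t\in\langle e_1,\dots,e_t\rangle$ for $t\in I$. By 1.2(b),
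$$\sum_{t\in I}t=(\|x(\gamma)\|^2+k)/2.$$

Write $g=b\sigma$ and $B={}^tb^{-1}$. Then $h=B_1^{-1}B_2$, where $B_1,B_2$ are the Gram matrices of the form $(u,v)={}^tuBv$ in two independent random bases $(v_s)$, $(v'_s)$. The equation $hX=X\gamma$ becomes the system
$$(v'_s,v'_t)=\sum_i\gamma_{it}(v_s,v_i),\qquad1\le s\le n,\quad1\le t\le k.\tag{a}$$

We count its solutions by choosing the vectors in the order $v_1,v'_1,v_2,v'_2,\dots$.

When $v'_s$ is chosen, the equations with $t<s$ prescribe the values $(v'_s,v'_t)$, because their right sides involve only $v_1,\dots,v_s$. When $v_{t+1}$ is chosen, with $t\le k$ and $t\notin I$, the equations with $s\le t$ prescribe the values $(v_s,v_{t+1})$.

At each step these linear conditions are independent, since the form is non-degenerate and the earlier vectors of each basis are independent. We have used every equation (a) except those with $t\in I$ and $s\le t$. Thus the number of solutions is at most
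$$q^{2n^2-nk+\sum_{t\in I}t}.$$
There are more than $q^{2n^2}/16$ pairs of bases. The lemma follows.

**Proposition 3.3.** *Let $\epsilon=1$ and let $\chi\in\mathrm{Irr}\,G_n$ with $j=j(\chi)\ge1$. Then $\chi$ occurs in a character $\Pi$ such that $\mathbf E|\Pi(h)|\le q^{18j}$.*

If $j<n/2$, tensoring with a linear character moves the row $\Lambda_1$ to the orbit $1$. If $j\ge n/2$, then $n\le2j$. In either case 1.6(b) gives an integer $l$ with $1\le l\le2j$, a character $\psi\in\mathrm{Irr}\,G_l$ and a linear character $\eta$ such that $\chi$ occurs in
$$\Pi(y)=\eta(y)\,|G_l|^{-1}\sum_{\gamma\in G_l}\omega_{n,l}(y,\gamma^{-1})\psi(\gamma).$$

Put $f(\gamma)=\mathbf E\,\omega_{n,l}(h,\gamma^{-1})$. This is the expected number of all matrices $X$ with $hX=X\gamma$. We sort these matrices according to their kernels.

Let $x=x(\gamma)$. Let $\gamma'\in GL_k(q)$ and $x'=x(\gamma')$. By 1.2(a) and 1.2(c), the number of $\gamma$-stable subspaces with quotient isomorphic to $\gamma'$ is at most $2^kq^{\langle x,x'\rangle-\|x'\|^2}$. By Lemma 3.2, their total contribution to $f(\gamma)$ is at most
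$$16\cdot2^kq^{k/2+\langle x,x'\rangle-\|x'\|^2/2}\le16\,q^{3k/2+\|x\|^2/2}.$$
Summing over $k\le l$ and over the classes of $\gamma'$, we get $f(\gamma)\le32\,q^{5l/2+\|x\|^2/2}$.

The Cauchy–Schwarz inequality and 1.2(c) now give
$$\mathbf E|\Pi(h)|\le\Big(|G_l|^{-1}\sum_\gamma f(\gamma)^2\Big)^{1/2}\le32\,q^{7l/2}\le q^{9l}.$$
The proposition is proved.

**Lemma 3.4.** *Let $\epsilon=-1$ and let $U$ be the unipotent radical of a Borel subgroup of $G_n$. The restriction to $U$ of any $\chi\in\mathrm{Irr}\,G_n$ has a constituent of degree at most $q^{n^{3/2}}$.*

The restriction of $\chi$ to some parabolic subgroup containing $U$ contains the inflation of a cuspidal character of a Levi subgroup $\prod_iGL_{a_i}(q^2)\times U_l(q)$. Cuspidal characters of general linear groups occur in the Gelfand–Graev character. So it is enough to treat a cuspidal character $\chi_\lambda$ of $U_l(q)$.

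For such a character each $\lambda(o)$ is a staircase $(t,t-1,\dots,1)$. Hence $\Lambda_1\le\sqrt{2l}$.

We use the following result of Kawanaka [K], valid for all $q$. The character $\chi_\lambda$ occurs in the generalized Gelfand–Graev character attached to the unipotent class $\mathcal O$ whose Jordan type is the transpose of $\Lambda$. That character is induced from a unipotent subgroup and has degree $|U_l(q)|\,q^{-\dim\mathcal O/2}$.

It is therefore induced from a character of a maximal unipotent subgroup of degree $q^d$, where
$$d=\binom l2-\frac{\dim\mathcal O}2=\sum_i\binom{\Lambda_i}2\le\frac{l\Lambda_1}2\le l^{3/2}.$$
The lemma follows by Frobenius reciprocity.

**Proposition 3.5.** *Let $\epsilon=-1$ and let $\chi\in\mathrm{Irr}\,G_n$ with $j=j(\chi)\ge1$.*

(a) *$\chi$ occurs in a character $\Pi$ such that $\mathbf E|\Pi(h)|\le q^{c\,n^{3/2}\log n}$.*

(b) *If $j\le n/4$, then $\chi$ occurs in a character $\Pi$ such that $\mathbf E|\Pi(h)|\le q^{cj^2}$.*

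In each case we bound $|\Pi|$ by a multiple of a permutation character with only unipotent constituents. We then apply Theorem 2.4 to those constituents.

We prove (a). Take $\Pi=\mathrm{Ind}_U^{G_n}\theta$, with $\theta$ given by Lemma 3.4. Let $B$ be the normalizer of $U$ and let $\pi=\mathrm{Ind}_B^{G_n}1$. Pointwise we have
$$|\Pi|\le\theta(1)\,[B:U]\,\pi\le q^{n^{3/2}+2n}\pi.$$
The constituents of $\pi$ are unipotent, and their multiplicities have sum at most $n!$. By 3.1(a) and 2.4(a),
$$\mathbf E\,\pi(h)\le n!\,(n^2q^{14})^{2n^{3/2}}.$$
This proves (a).

We prove (b). By 1.6(b), $\chi$ occurs in $\Pi=\eta\cdot\omega_{n,j}|_{G_n}$ for some linear character $\eta$. For $y\in G_n$ we have $|\Pi(y)|=q^{jd}$, where $d=\dim\ker(y-1)$. Let $\pi_j$ be the permutation character on totally isotropic subspaces of dimension $j$. We show that
$$|\Pi|\le q^{8j^2}(1+\pi_j).\tag{c}$$

This is clear at $y$ if $d<2j+2$. Assume that $d\ge2j+2$. A hermitian space of dimension $e\ge1$, degenerate or not, contains at least $q^{2e-2}$ isotropic vectors. Choose successively $j$ independent, mutually orthogonal isotropic vectors in $\ker(y-1)$. At each step there are at least $q^{2(d-j)-3}$ choices. A subspace of dimension $j$ has at most $q^{2j^2}$ bases. Hence $\pi_j(y)\ge q^{2jd-7j^2}$, and (c) follows.

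The constituents $\chi'$ of $\pi_j$ are unipotent. They occur in the permutation character on $j$-tuples of vectors, which is $\omega_{n,2j}|_{G_n}$. Thus $j(\chi')\le2j$, by 1.6(b). By Witt's theorem, $\langle\pi_j,\pi_j\rangle\le(j+1)^2$. From 3.1(a) and 2.4(a) we obtain
$$\mathbf E\,\pi_j(h)\le(j+1)^2(4j^2q^{14})^{2(2j)^{3/2}}\le q^{cj^2}.$$
Together with (c), this proves (b).

**Theorem 3.6.** *Let $n\ge2$. For any $\sigma$-stable irreducible character $\chi$ of $G_n$ and any $g\in D_n$ we have*
$$|\tilde\chi(g)|\le\chi(1)^{1/2+\delta_n},$$
*where $\delta_n=36/n$ if $\epsilon=1$, and $\delta_n=c\,n^{-1/4}(\log n)^{1/2}$ if $\epsilon=-1$.*

The assertion is trivial if $\chi$ is linear or if $\delta_n\ge1/2$. So we may assume that $j=j(\chi)\ge1$ and $n\ge24$. For $\epsilon=-1$, by enlarging $c$, we may also assume that $n$ is large. By Lemma 1.5, $q^j\le\chi(1)^{4/n}$.

If $\epsilon=1$, then 3.1(b) and Proposition 3.3 give
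$$|\tilde\chi(g)|\le\chi(1)^{1/2}q^{9j}\le\chi(1)^{1/2+36/n}.$$

Let $\epsilon=-1$. We use 3.5(b) when $j\le n^{3/4}(\log n)^{1/2}$, and 3.5(a) otherwise. The exponent in excess of $1/2$ is at most $cj/n$ in the first case and at most $c\,n^{1/2}(\log n)/j$ in the second. The theorem is proved.

**3.7.** The estimate passes to the quasi-simple groups. Let $S$ be $SL_n(q)$ or $SU_n(q)$, and let $g\in D_n$.

(a) *If $\theta\in\mathrm{Irr}\,S$ extends to a character $\tilde\theta$ of $\langle S,g\rangle$, then $|\tilde\theta(g)|\le\theta(1)^{1/2+c\delta_n}$.*

We may assume that $\theta\ne1$ and that $n$ is large. Choose $\chi\in\mathrm{Irr}\,G_n$ lying over $\theta$, and choose $\Pi$ as in the proof of 3.6. This is possible because Propositions 3.3 and 3.5 do not require $\chi$ to be $\sigma$-stable.

Repeat 3.1 with $x$ running over $S$. Since $[G_n:S]\le q^2$, we get
$$|\tilde\theta(g)|^2\le\theta(1)\,q^2\,\mathbf E|\Pi(h)|.$$
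Also $\theta(1)\ge q^{-2}\chi(1)\ge q^{j(\chi)n/8}$. The proof of 3.6 now gives (a).

**3.8.** We show that the exponent $1/2$ cannot be lowered. Let $n$ be even, and let $g=J\sigma$, where $J$ is the standard alternating matrix. The centralizer of $g$ in $G_n$ is $Sp_n(q)$. The poset of $g$-stable parabolic subgroups of $G_n$ is the poset of parabolic subgroups of $Sp_n(q)$.

The Steinberg representation is the reduced homology of the building. The Hopf trace formula therefore gives
$$|\widetilde{\mathrm{St}}(g)|=q^{n^2/4}=\mathrm{St}(1)^{1/2+1/(2n-2)}.$$
Thus, for even $n$, Theorem 3.6 fails for every $q$ if $\delta_n$ is replaced by a number smaller than $1/(2n-2)$.

## 4. Products of conjugacy classes

**4.1.** Let $H_n$ be the subgroup of elements of $G_n$ whose determinant is a square in $\det(G_n)$. It has index $\gcd(2,q-1)$ in $G_n$. It is normal in $G_n\rtimes\langle\sigma\rangle$, with abelian quotient. Hence any product of conjugacy classes of $D_n$ lies in a single coset of $H_n$.

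The $\sigma$-stable characters with $j(\chi)=0$ are exactly the characters of $G_n/H_n$.

**Theorem 4.2.** *There is an integer $n_0$ such that the following holds for all $n\ge n_0$ and all $q$. Let $g_1,\dots,g_5$ be independent, uniformly distributed elements of any five conjugacy classes in $D_n$. For every $g$ in the coset of $H_n$ which contains their product,*
$$\big|\,|H_n|\cdot\mathrm{Prob}(g_1g_2g_3g_4g_5=g)-1\,\big|\le q^{-n/10}.$$
*In particular, the product of the five classes is the whole coset.*

By the Frobenius formula for $G_n\rtimes\langle\sigma\rangle$, the probability equals
$$|G_n|^{-1}\sum_{\chi\ \sigma\text{-stable}}\tilde\chi(g_1)\cdots\tilde\chi(g_5)\,\overline{\tilde\chi(g)}\;\chi(1)^{-4}.$$
The terms with $j(\chi)=0$ contribute $|H_n|^{-1}$.

From the parametrization in 1.4, there are at most $q^{cj}$ characters with $j(\chi)=j\ge1$. Indeed, if $j<n/2$, such a character is determined by an orbit of size $1$ and an irreducible character of $G_j$; otherwise $n\le2j$.

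By Theorem 3.6 and Lemma 1.5, the remaining terms of the sum have total absolute value at most
$$\sum_{j\ge1}q^{cj-(1-6\delta_n)jn/4}.$$
For large $n$ this is at most $q^{-n/10}$. The theorem follows.

**Corollary 4.3.** *Let $n\ge n_0$. Let $B,B_1,\dots,B_5\in GL_n(q)$ be such that $\det(B)/\det(B_1\cdots B_5)$ is a square. Then there exist $x_1,\dots,x_5\in GL_n(q)$ such that*
$$B=(x_1B_1\,{}^tx_1)(x_2B_2\,{}^tx_2)\cdots(x_5B_5\,{}^tx_5).$$

The class of $b\sigma$ consists of the elements $(x\,b\,{}^tx)\sigma$. Moreover,
$$(b_1\sigma)\cdots(b_5\sigma)=b_1\sigma(b_2)b_3\sigma(b_4)b_5\,\sigma.$$
We apply Theorem 4.2 to $g=B\sigma$ and to the classes of $B_i\sigma$ for $i$ odd and of ${}^tB_i^{-1}\sigma$ for $i$ even.

**4.4.** Five cannot be replaced by four. Let $n$ be even and $q\ge4$. Choose $a\in\mathbf F_q^*$ with $a^2\ne1$. We show that $B=\mathrm{diag}(a^2,1,\dots,1)$ is not a product $A_1A_2A_3A_4$ of alternating matrices, although its determinant is a square.

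Assume that it is, and put $y=A_1A_2$ and $y'=A_4^{-1}A_3^{-1}$. The matrices $A_1^{-1}(y-z)^i$ are alternating, so they have even rank. Hence all coordinates of $x(y)$ are even. The same holds for $x(y')$.

Since $y=By'$, the matrix $y-y'$ has rank $1$. The invariant factors of $y$ and $y'$ therefore interlace [Th]; that is, corresponding coordinates of $x(y)$ and $x(y')$ differ by at most $1$. It follows that $x(y)=x(y')$. Thus $\det B=1$, a contradiction.
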